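\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{esint}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\SBV}{\mathrm{SBV}}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.12ex\vrule height 0.12ex depth 0pt width 1.1ex}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
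\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title{BMO-type functionals, truncation,\\ and $\Gamma$-convergence
\footnote{{\it Keywords\,}: Function of bounded variation, mean oscillation,
$\Gamma$-convergence, uniform approximation, truncation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lahti and Nguyen proved that the BMO-type functionals $\kappa_\eps(f,\Om)$ have the
$\Gamma$-limit $\tfrac14|Df|(\Om)$ in $L^p_{\loc}$ for $1\le p<\infty$, and the $\Gamma$-limit
\[
\tfrac14|D^af|(\Om)+\tfrac14|D^cf|(\Om)+\tfrac12|D^jf|(\Om)
\]
in $L^\infty_{\loc}$. We give a short proof that relies only on textbook BV theory.
The lower bounds come from averaging over translates of a lattice, and the upper bounds from
truncating the difference between $f$ and its mollification. The formula for the pointwise limit
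on SBV, which the original proof takes as an input, follows as a by-product.
\end{abstract}

\section{Introduction}

Since the work of Bourgain--Brezis--Mironescu \cite{BBM} and D\'avila \cite{Dav}, many ways have been
found to compute the total variation of a function without differentiating it. One of them is based
on the mean oscillation
\[
\osc(f,Q):=\fint_Q|f-f_Q|\,dx,\qquad f_Q:=\fint_Q f\,dx.
\]
For an open set $\Om\subset\R^n$, a function $f\in L^1_{\loc}(\Om)$ and $\eps>0$, put
\[
\kappa_\eps(f,\Om):=\eps^{n-1}\sup_{\mathcal F}\sum_{Q\in\mathcal F}\osc(f,Q),
\]
where $\mathcal F$ runs over the families of disjoint open cubes $Q\subset\Om$ of side length $\eps$.
The cubes may be rotated freely.

These functionals go back to Bourgain--Brezis--Mironescu \cite{BBM15} and
Ambrosio--Bourgain--Brezis--Figalli \cite{ABBF}. By Ponce--Spector \cite{PoSp} and
Fusco--Moscariello--Sbordone \cite{FMS18}, their limit points as $\eps\to0$ lie between one quarter
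and one half of the total variation. De Philippis--Fusco--Pratelli \cite[Corollary 6.2]{DPFP}
combined the results of \cite{FMS16} with a density theorem in SBV to obtain
\begin{equation}\label{eq:SBV}
\lim_{\eps\to0}\kappa_\eps(f,\Om)=\tfrac14|D^af|(\Om)+\tfrac12|D^jf|(\Om),
\qquad f\in\SBV_{\loc}(\Om);
\end{equation}
see Section \ref{sec:prelim} for the notation. When $Df$ has a Cantor part the limit can fail to exist,
which leads one to look for $\Gamma$-limits.

\begin{definition}
Let $1\le p\le\infty$. We call $\Phi\colon L^1_{\loc}(\Om)\to[0,\infty]$ the $\Gamma_p$-limit of
$\kappa_\eps(\cdot,\Om)$ if each $f\in L^1_{\loc}(\Om)$ satisfies:
\begin{enumerate}
\item (Lower bound.) $\liminf_{\eps\to0}\kappa_\eps(f_\eps,\Om)\ge\Phi(f)$ whenever
$f_\eps-f\to0$ in $L^p_{\loc}(\Om)$.
\item (Upper bound.) $\limsup_{\eps\to0}\kappa_\eps(f_\eps,\Om)\le\Phi(f)$ for some family with
$f_\eps-f\to0$ in $L^p_{\loc}(\Om)$.
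\end{enumerate}
Only the differences $f_\eps-f$ are required to lie in $L^p_{\loc}(\Om)$.
\end{definition}

The $\Gamma_1$-limit on $\R^n$ was identified by Arroyo-Rabasa--Bonicatto--Del Nin \cite{ARBDN}; see
also Dom\'inguez--Milman \cite{DoMi} for an approach through extrapolation. The general result, for
which we give a new proof, is due to Lahti--Nguyen \cite{LN}.

\begin{theorem}\label{thm:main}
On every open set $\Om\subset\R^n$, the functionals $\kappa_\eps(\cdot,\Om)$ have a $\Gamma_p$-limit for
all $1\le p\le\infty$. Its value at $f\in L^1_{\loc}(\Om)$ is
\begin{equation}\label{eq:p}
\tfrac14|Df|(\Om)
\end{equation}
if $p<\infty$, and
\begin{equation}\label{eq:infty}
\tfrac14|D^af|(\Om)+\tfrac14|D^cf|(\Om)+\tfrac12|D^jf|(\Om)
\end{equation}
if $p=\infty$. Both expressions are read as $\infty$ when $f$ has infinite variation.
\end{theorem}

The proof in \cite{LN} uses \eqref{eq:SBV} for both bounds, and it has two further substantial
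ingredients. The first is a blow-up analysis, along the jump set, of measures built from almost optimal
families of cubes. We replace it by an average over translates of a lattice, followed by Fatou's lemma.
The same average also produces the constant $\tfrac14$.

The second is Lahti's theorem \cite{Lah} on uniform approximation of BV functions by SBV functions, whose
proof rests on a study of capacities in quasiopen sets. Our main observation is that the Cantor part
need only be made small, not removed, and that this is achieved by the explicit function
\[
f+T(\rho_k*f-f),
\]
where $\rho_k$ is a mollifier and $T$ is a smooth truncation. A low truncation level settles the case
$p=\infty$. A high level settles the case $p<\infty$, for which \cite{LN} uses a separate
approximation theorem from \cite{LLW}.

None of the results mentioned above is used below. In particular, we obtain a new proof of
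\eqref{eq:SBV} as well; see Remark \ref{rem:SBV}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\Om\subset\R^n$ is open and $n\ge1$. We write $Q_0:=(-\tfrac12,\tfrac12)^n$ and
$Q(x,\eps):=x+\eps Q_0$. A \emph{$\delta$-graph} is a rotated copy of the graph of a $\delta$-Lipschitz
function $\R^{n-1}\to\R$. The space $\R^0$ is a single point of measure one. We fix a smooth radial
mollifier $\rho\ge0$ supported in the unit ball, and set $\rho_k(x):=k^n\rho(kx)$.

All the facts about BV functions that we need are in Ambrosio--Fusco--Pallara \cite{AFP}.
The variation of $f\in L^1_{\loc}(\Om)$,
\[
|Df|(\Om):=\sup\Big\{\int_\Om f\dive\varphi\,dx\colon\varphi\in C^1_c(\Om;\R^n),\ |\varphi|\le1\Big\},
\]
is lower semicontinuous under $L^1_{\loc}$-convergence. Suppose that it is finite. Then $Df$ is a finite
vector measure, with absolutely continuous part $D^af$ and singular part $D^sf$.

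Consider a point $x\in\Om$ at which the functions $y\mapsto f(x+\eps y)$ converge in $L^1_{\loc}(\R^n)$,
as $\eps\to0$, to a function taking constant values $f^+(x)$ and $f^-(x)$ on the two sides of a hyperplane
through the origin. We call such a point \emph{regular} for $f$, and write $[f](x):=|f^+(x)-f^-(x)|$.
The regular points with $[f]=0$ are the Lebesgue points, and the others form the jump set $J_f$.
Since $\rho$ is radial,
\begin{equation}\label{eq:pointwise}
\rho_k*f(x)\to\tfrac12\big(f^+(x)+f^-(x)\big)\quad\textrm{at every regular point }x.
\end{equation}
One sets $D^jf:=Df\mres J_f$ and $D^cf:=D^sf-D^jf$; the class SBV is defined by the condition $D^cf=0$.
The measures $D^af$, $D^cf$, $D^jf$ are mutually singular, so \eqref{eq:infty} equals
$\tfrac14|Df|(\Om)+\tfrac14|Df|(J_f)$.

By \cite[Lemma 3.76]{AFP} and the Federer--Vol'pert theorem \cite[Theorem 3.78]{AFP}, $|Df|$-almost every
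point is regular,
\begin{equation}\label{eq:jump}
|Df|\mres J_f=[f]\,\mathcal H^{n-1}\mres J_f,
\end{equation}
and $J_f$ is a countably $\mathcal H^{n-1}$-rectifiable Borel set. Hence, for every $\delta>0$, countably many
$\delta$-graphs cover $|Df|$-almost all of $J_f$; see \cite[Section 2.9]{AFP}.

The chain rule \cite[Theorem 3.96]{AFP} states that if $w\in\BV(\Om)$ and $T\in C^1(\R)$ is Lipschitz with
$T(0)=0$, then $T(w)\in\BV(\Om)$ and
\begin{equation}\label{eq:chain}
D(T(w))=\theta\,Dw,\qquad\theta(x):=\int_0^1T'\big(sw^+(x)+(1-s)w^-(x)\big)\,ds.
\end{equation}
We put $\theta:=0$ at the points that are not regular for $w$.

The constants $\tfrac12$ and $\tfrac14$ in the upper bounds come from two known inequalities. The first is
the functional form of Hadwiger's isoperimetric inequality \cite{Had}, see also \cite[Appendix]{ABBF}, and
the second is \cite[Lemma 3.1]{FMS16}. For completeness we include quick proofs, which are not new either.
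They are the Gaussian argument of Maurey and Pisier \cite{Pis} and the passage to spheres used by
K\"onig--Kwapie\'n \cite{KK}.

\begin{lemma}\label{lem:cube}
Let $Q$ be a cube of side length $\eps$, let $u\in L^1_{\loc}(Q)$ have finite variation, and let
$\ell(x)=\xi\cdot x$ with $\xi\in\R^n$. Then $u\in L^1(Q)$,
\[
\eps^{n-1}\osc(u,Q)\le\tfrac12|Du|(Q),\qquad\textrm{and}\qquad
\eps^{n-1}\osc(\ell,Q)\le\tfrac14\eps^n|\xi|.
\]
\end{lemma}

\begin{proof}
We may take $Q=Q_0$. First let $u\in C^\infty(Q)\cap\BV(Q)$. Let $F$ be the standard normal distribution
function and $\Psi(x):=(F(x_i)-\tfrac12)_{i=1}^n$. The map $\Psi$ is $(2\pi)^{-1/2}$-Lipschitz and carries the
standard Gaussian measure to Lebesgue measure on $Q$. Put $v:=u\circ\Psi$, take independent standard Gaussian
vectors $X,Y$, and let $X_s:=X\sin s+Y\cos s$. The pair $(X_s,\frac{d}{ds}X_s)$ has the same law as $(X,Y)$, so
\[
\osc(u,Q)\le\E|v(X_{\pi/2})-v(X_0)|\le\frac\pi2\,\E|\nabla v(X)\cdot Y|
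=\sqrt{\frac\pi2}\,\E|\nabla v(X)|\le\frac12\int_Q|\nabla u|\,dx.
\]
Smooth approximation \cite[Theorem 3.9]{AFP} extends this to $\BV(Q)$. If $u$ is only known to be locally
integrable, we get $\|u-u_{Q'}\|_{L^1(Q')}\le\frac12|Du|(Q)$ on smaller concentric cubes $Q'$.
Thus the means $u_{Q'}$ stay bounded as $Q'\nearrow Q$, and $u\in\BV(Q)$.

Next let $Z_1,\dots,Z_n$ be independent and uniform on the unit sphere of $\R^3$, and let
$S:=\sum_i\xi_iZ_i$. By Archimedes' theorem, $Z_i\cdot e_1$ is uniform on $[-1,1]$. Since the law of $S$ is
rotation invariant, the same theorem gives $\E|S\cdot e_1|=\frac12\E|S|$. Therefore
\[
\osc(\ell,Q)=\tfrac12\E|S\cdot e_1|=\tfrac14\E|S|\le\tfrac14\big(\E|S|^2\big)^{1/2}=\tfrac14|\xi|.\qedhere
\]
\end{proof}

\section{Lower bounds}

Fix a family with $f_\eps\to f$ in $L^1_{\loc}(\Om)$, and for open sets $U\subset\Om$ write
\[
\lambda(U):=\liminf_{\eps\to0}\kappa_\eps(f_\eps,U).
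\]
Families of cubes in disjoint sets can be merged, and so
\begin{equation}\label{eq:superadd}
\lambda(\Om)\ge\lambda(U_1)+\dots+\lambda(U_N)\quad\textrm{for disjoint open sets }U_1,\dots,U_N\subset\Om.
\end{equation}
The next lemma bounds the supremum over families of cubes from below by an integral.

\begin{lemma}\label{lem:average}
Let $U\subset\Om$ be open, $u\in L^1_{\loc}(U)$, and $m\in\{n-1,n\}$. Let $A\subset\R^m$ be compact, and let
$\gamma\colon A\to U$ be a continuous map such that the first $m$ coordinates of $\gamma(z)$ are those of $z$.
If $\sqrt n\,\eps<\dist(\gamma(A),\R^n\setminus U)$, then
\[
\kappa_\eps(u,U)\ge\eps^{n-1-m}\int_A\osc\big(u,Q(\gamma(z),\eps)\big)\,dz.
\]
\end{lemma}

\begin{proof}
For each $y\in[0,\eps)^m$, the cubes $Q(\gamma(z),\eps)$ with $z\in A\cap(y+\eps\Z^m)$ lie in $U$ and have
disjoint projections to $\R^m$. Hence
\[
\kappa_\eps(u,U)\ge\eps^{n-1}\sum_{z\in A\cap(y+\eps\Z^m)}\osc\big(u,Q(\gamma(z),\eps)\big).
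\]
Now take the mean over $y$.
\end{proof}

The choice $m=n$ yields the constant $\tfrac14$, and the choice $m=n-1$ yields $\tfrac12$.

\begin{proposition}\label{prop:quarter}
If $\lambda(\Om)<\infty$, then $|Df|(\Om)<\infty$, and
\[
\lambda(U)\ge\tfrac14|e\cdot Df|(U)
\]
for every open set $U\subset\Om$ and every unit vector $e$.
\end{proposition}

\begin{proof}
Rotate so that $e=e_n$. Let $\varphi\in C^1_c(U)$ with $|\varphi|\le1$, let $A:=\spt\varphi$, and let $\eps$ be
small. Since $\sgn y_n$ has mean zero on $Q_0$,
\[
\osc(f_\eps,Q(x,\eps))\ge\varphi(x)\int_{Q_0}f_\eps(x+\eps y)\sgn y_n\,dy,\qquad x\in A.
\]
Apply Lemma \ref{lem:average} with $m=n$, change variables, and use the zero mean once more. This gives
\[
\kappa_\eps(f_\eps,U)\ge\int_Uf_\eps\psi_\eps\,dx,\qquad
\psi_\eps(x):=\int_{Q_0}\frac{\varphi(x-\eps y)-\varphi(x)}{\eps}\sgn y_n\,dy.
\]
The functions $\psi_\eps$ are supported in a fixed compact subset of $U$. They converge uniformly to
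$-\frac14\partial_e\varphi$, because $\int_{Q_0}y\sgn y_n\,dy=\frac14e_n$. Thus
\[
\lambda(U)\ge-\frac14\int_Uf\,\partial_e\varphi\,dx.
\]
Using this for $U=\Om$ and the $n$ coordinate directions, we get $|Df|(\Om)\le4n\lambda(\Om)<\infty$.
Taking the supremum over $\varphi$ gives the second claim.
\end{proof}

\begin{proposition}\label{prop:half}
Suppose that $|Df|(\Om)<\infty$ and that $f_\eps-f\to0$ in $L^\infty_{\loc}(\Om)$. If $U\subset\Om$ is open and
$K\subset J_f\cap U$ is a compact subset of a $\delta$-graph, then
\[
\lambda(U)\ge\tfrac12(1-\delta)|Df|(K).
\]
\end{proposition}

\begin{proof}
After a rotation, $K=\gamma(A)$, where $A\subset\R^{n-1}$ is compact, $\gamma(z)=(z,h(z))$, and $h$ is
$\delta$-Lipschitz. Let $x\in K$. By the uniform convergence, $f_\eps(x+\eps\,\cdot)$ has the same limit in
$L^1(Q_0)$ as $f(x+\eps\,\cdot)$. Every hyperplane through the origin bisects $Q_0$, so this limit equals
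$f^+(x)$ on one half of $Q_0$ and $f^-(x)$ on the other. Hence
\[
\osc(f_\eps,Q(x,\eps))\to\tfrac12[f](x).
\]
By Lemma \ref{lem:average} with $m=n-1$, Fatou's lemma, the area formula and \eqref{eq:jump},
\[
\lambda(U)\ge\frac12\int_A[f](\gamma(z))\,dz
\ge\frac1{2\sqrt{1+\delta^2}}\int_K[f]\,d\mathcal H^{n-1}\ge\tfrac12(1-\delta)|Df|(K).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bounds of \eqref{eq:p} and \eqref{eq:infty}]
Let $f_\eps-f\to0$ in $L^p_{\loc}(\Om)$. We may assume that $\lambda(\Om)<\infty$, so that $|Df|(\Om)<\infty$ by
Proposition \ref{prop:quarter}. Write $Df=\sigma|Df|$ with $\sigma$ Borel and $|\sigma|=1$.
Put $J:=\emptyset$ if $p<\infty$ and $J:=J_f$ if $p=\infty$. We have to show that $\lambda(\Om)\ge\mu(\Om)$, where
\[
\mu:=\tfrac14|Df|\mres(\Om\setminus J)+\tfrac12|Df|\mres J.
\]
Fix $0<\delta<1$. Call a Borel set $E\subset\Om$ \emph{good} if $\lambda(U)\ge(1-\delta)\mu(K)$ for every
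compact $K\subset E$ and every open $U$ with $K\subset U\subset\Om$.

For each unit vector $e$, the set $\{x\in\Om\setminus J\colon e\cdot\sigma(x)\ge1-\delta\}$ is good by
Proposition \ref{prop:quarter}, and finitely many such sets cover $\Om\setminus J$. The intersection of $J$ with
a $\delta$-graph is good by Proposition \ref{prop:half}, and countably many such sets cover $\mu$-almost all
of $J$. Since Borel subsets of good sets are good, there are disjoint good sets $E_1,E_2,\dots$ that cover
$\mu$-almost all of $\Om$.

Any compact sets $K_i\subset E_i$, $i=1,\dots,N$, have disjoint open neighborhoods in $\Om$. Thus
\eqref{eq:superadd} gives $\lambda(\Om)\ge(1-\delta)\sum_{i=1}^N\mu(K_i)$. By the inner regularity of $\mu$, it
follows that $\lambda(\Om)\ge(1-\delta)\mu(\Om)$. Finally let $\delta\to0$.
\end{proof}

\begin{remark}
Testing against $\sgn y_n$ amounts to comparing the means over the two halves of a cube, which is how the
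constant $\frac14$ arises in \cite{ARBDN}. Cubes centered on almost flat pieces of $J_f$ are used in \cite{LN},
following \cite{FMS16}. Averaging over translates of a lattice is a familiar device for nonlocal functionals,
see e.g.\ \cite{Gob}. Its role in Proposition \ref{prop:half} is to make the pointwise definition of a jump
sufficient, so that no uniform estimates along $J_f$ are needed. The last proof is the usual argument for the
supremum of a family of measures, as in \cite{Bra}.
\end{remark}

\section{Upper bounds}

We first estimate $\kappa_\eps$ on a fixed function, by subtracting a linear function on each cube.

\begin{lemma}\label{lem:upper}
If $u\in L^1_{\loc}(\Om)$ and $|Du|(\Om)<\infty$, then
\[
\limsup_{\eps\to0}\kappa_\eps(u,\Om)\le\tfrac14|D^au|(\Om)+\tfrac12|D^su|(\Om)
=\tfrac14|Du|(\Om)+\tfrac14|D^su|(\Om).
\]
\end{lemma}

\begin{proof}
Let $G\in L^1(\R^n;\R^n)$ be the density of $D^au$, extended by zero. Given a cube $Q\subset\Om$ of side length
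$\eps$, apply Lemma \ref{lem:cube} to $\ell(x):=G_Q\cdot x$ and to $u-\ell$. This gives
\[
\eps^{n-1}\osc(u,Q)\le\frac14\int_Q|G|\,dx+\frac12|D^su|(Q)+\frac12\int_Q|G-G_Q|\,dx.
\]
Sum over a disjoint family of such cubes. For the last term we have
\[
\sum_Q\int_Q|G-G_Q|\,dx\le\eps^{-n}\sum_Q\int_Q\int_Q|G(x)-G(y)|\,dy\,dx
\le\eps^{-n}\int_{\{|h|<\sqrt n\eps\}}\|G(\cdot+h)-G\|_{L^1(\R^n)}\,dh.
\]
The right-hand side does not depend on the family, and it tends to zero by the continuity of translations
in $L^1$.
\end{proof}

It remains to reduce the singular part of $Df$ while hardly increasing the total variation. In the next
theorem, a perturbation of size $2t$ leaves a singular part essentially no larger than that carried by
the jumps higher than $t$. Denote
\[
J_f^t:=\{x\in J_f\colon[f](x)>t\}.
\]

\begin{theorem}\label{thm:approx}
Let $f\in L^1_{\loc}(\Om)$ with $|Df|(\Om)<\infty$, and let $t,\delta>0$. Then there is $u\in L^1_{\loc}(\Om)$
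such that $\|u-f\|_{L^\infty(\Om)}\le2t$, $\|u-f\|_{L^1(\Om)}<\delta$,
\[
|Du|(\Om)<|Df|(\Om)+\delta,\qquad\textrm{and}\qquad|D^su|(\Om)<|Df|(J_f^t)+\delta.
\]
\end{theorem}

\begin{proof}
Choose $\eta\in C^1_c(\Om)$ with $0\le\eta\le1$ and $\int_\Om(1-\eta)\,d|Df|<\delta$. For large $k$ let
\[
w_k:=\eta\,(\rho_k*f-f)\in\BV(\Om),\qquad g_k:=f+w_k.
\]
Then $w_k\to0$ in $L^1(\Om)$, and
\begin{equation}\label{eq:Dg}
Dg_k=(1-\eta)Df+\big(\eta\nabla(\rho_k*f)+(\rho_k*f-f)\nabla\eta\big)\,dx.
\end{equation}
Here $(\rho_k*f-f)\nabla\eta\to0$ in $L^1(\Om)$, and
$\int\eta|\nabla(\rho_k*f)|\,dx\le\int\rho_k*\eta\,d|Df|\to\int\eta\,d|Df|$. Hence
\begin{equation}\label{eq:g strict}
\limsup_{k\to\infty}|Dg_k|(\Om)\le|Df|(\Om).
\end{equation}

Take $T\in C^1(\R)$ with $0\le T'\le1$, $|T|\le2t$, and $T(s)=s$ for $|s|\le t$. Define
\[
u_k:=f+T(w_k),\qquad v_k:=g_k-T(w_k).
\]
We show that $u=u_k$ works for large $k$; the function $v_k$ serves only for comparison. Clearly
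$|u_k-f|\le2t$. Both $|u_k-f|$ and $|v_k-f|$ are at most $|w_k|$, so they tend to zero in $L^1(\Om)$.
By the chain rule \eqref{eq:chain} for $w_k$, with the corresponding function $0\le\theta_k\le1$,
\begin{equation}\label{eq:convex}
Du_k=(1-\theta_k)Df+\theta_kDg_k,\qquad Dv_k=\theta_kDf+(1-\theta_k)Dg_k.
\end{equation}

\emph{The total variation.} It follows from \eqref{eq:convex} that
\begin{equation}\label{eq:submodular}
|Du_k|(\Om)+|Dv_k|(\Om)\le|Df|(\Om)+|Dg_k|(\Om).
\end{equation}
By lower semicontinuity, $\liminf_k|Dv_k|(\Om)\ge|Df|(\Om)$. Together with \eqref{eq:g strict}, this gives
\[
\limsup_{k\to\infty}|Du_k|(\Om)\le|Df|(\Om).
\]

\emph{The singular part.} By \eqref{eq:Dg} and \eqref{eq:convex}, we have $D^su_k=(1-\eta\theta_k)D^sf$.
Let $x\notin J_f^t$ be regular for $f$. Then $x$ is regular for $w_k$, and by \eqref{eq:pointwise},
\[
|w_k^\pm(x)|=\eta(x)\,|\rho_k*f(x)-f^\pm(x)|\to\tfrac12\eta(x)[f](x)<t.
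\]
Since $T'=1$ on $[-t,t]$, we get $\theta_k(x)=1$ for all large $k$. Thus $\theta_k\to1$ at $|Df|$-almost every
point of $\Om\setminus J_f^t$, and dominated convergence yields
\[
\limsup_{k\to\infty}|D^su_k|(\Om)\le|Df|(J_f^t)+\int_{\Om\setminus J_f^t}(1-\eta)\,d|D^sf|
<|Df|(J_f^t)+\delta.\qedhere
\]
\end{proof}

\begin{remark}
Inequality \eqref{eq:submodular} is a smooth two-sided version of
$|D\max\{f,g\}|+|D\min\{f,g\}|\le|Df|+|Dg|$. Combining the latter with lower semicontinuity is a classical
device, notably in obstacle problems; see \cite{CDLP} for that setting. The closest earlier result to
Theorem \ref{thm:approx} is \cite[Proposition 5.3]{Lah}. It holds in metric spaces and produces a function with no
Cantor part at all, which is more than Lemma \ref{lem:upper} requires.
\end{remark}

\begin{proof}[Proof of the upper bounds of \eqref{eq:p} and \eqref{eq:infty}]
If $|Df|(\Om)=\infty$, take $f_\eps:=f$. Otherwise, for $i\in\N$ let $u_i$ be given by Theorem \ref{thm:approx} with
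\[
t=i,\ \ \delta=(2i)^{-p}\quad\textrm{if }p<\infty,\qquad\qquad t=\delta=1/i\quad\textrm{if }p=\infty.
\]
In the first case, $\|u_i-f\|_{L^p(\Om)}^p\le(2t)^{p-1}\delta=1/(2i)$, and $|D^su_i|(\Om)\to0$ because the sets
$J_f^i$ decrease to the empty set. In the second case, $\|u_i-f\|_{L^\infty(\Om)}\le2/i$ and
$|D^su_i|(\Om)<|Df|(J_f)+1/i$. So in both cases $u_i-f\to0$ in $L^p(\Om)$, and the upper limit of
\[
a_i:=\tfrac14|Du_i|(\Om)+\tfrac14|D^su_i|(\Om)
\]
is at most \eqref{eq:p} or \eqref{eq:infty}, respectively. By Lemma \ref{lem:upper}, there is a strictly
decreasing sequence $\eps_i\to0$ such that $\kappa_\eps(u_i,\Om)\le a_i+1/i$ for $0<\eps\le\eps_i$.
The required family is $f_\eps:=u_i$ for $\eps_{i+1}<\eps\le\eps_i$, with $f_\eps:=f$ for $\eps>\eps_1$.
\end{proof}

\begin{remark}\label{rem:SBV}
The lower bound of \eqref{eq:infty} with $f_\eps\equiv f$, together with Lemma \ref{lem:upper}, shows that all
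limit points of $\kappa_\eps(f,\Om)$ as $\eps\to0$ lie between \eqref{eq:infty} and
\[
\tfrac14|D^af|(\Om)+\tfrac12|D^cf|(\Om)+\tfrac12|D^jf|(\Om).
\]
When $D^cf=0$ the two bounds coincide, and we recover \eqref{eq:SBV}.
\end{remark}

\end{document}
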